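\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of Algom's theorem on\\ affine self-embeddings of planar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom described the affine maps that send a strongly separated planar self-similar set into itself, using Hochman's inverse theorems for entropy. We give a short, self-contained proof. A blow-up at a density point shows that only finitely many self-embeddings have determinant bounded away from zero. The theorem then follows from the pigeonhole principle and the fact that a Cantor set contains no segment. The proof also removes the assumption of equal contraction ratios from the statement about eigenvalues.
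\end{abstract}

\section{Introduction}

Let $\Phi=\{\phi_i(x)=r_iO_ix+u_i\}_{i=1}^l$ be similarities of $\R^2$, with $0<r_i<1$ and $O_i$ orthogonal, and let $F=\bigcup_i\phi_i(F)$ be their attractor. Throughout we assume that $F$ is not contained in a line and that the sets $\phi_i(F)$ are pairwise disjoint (\emph{strong separation}). Let $G_\Phi$ be the group generated by the $O_i$, and let $\Lambda$ be the multiplicative group generated by the $r_i$. We write composition as a product, and put $\phi_I=\phi_{i_1}\cdots\phi_{i_n}$ for a word $I=i_1\dots i_n$.

\begin{theorem}\label{main}
Let $g$ be an invertible affine map with linear part $A$ such that $g(F)\subseteq F$.
\begin{enumerate}
\item If $G_\Phi$ is infinite, then $g$ is a similarity, and $g^k\phi_I=\phi_J$ for some integer $k\ge1$ and some words $I,J$.
\item If $G_\Phi$ is finite, then $A$ is diagonalizable over $\mathbb C$, and each eigenvalue $\gamma$ of $A$ satisfies $\gamma^k\in\Lambda$ for some integer $k\geq 1$. In particular, if all the $r_i$ equal $\lambda$, then $|\gamma|$ is a rational power of $\lambda$.
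\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Feng and Wang \cite{FW} proved logarithmic commensurability for self-embeddings of homogeneous self-similar sets on the line. Elekes, Keleti and M\'ath\'e \cite[Theorem 4.9]{EKM} proved the relation $g^k\phi_I=\phi_J$, in every dimension, when $g$ is known to be a similarity. For affine $g$, Algom \cite[Theorem 1.1]{A} proved part (1). He also proved the diagonalizability and the assertion about $|\gamma|$ in part (2), assuming that all the $r_i$ are equal. (Invertibility of $g$ and non-collinearity of $F$ are standing conventions in \cite{A}. The further hypothesis $0<\dim_H F<2$ made there will not be needed.)

Algom's proof is the only one we know of. Its first part uses Hochman's inverse theorem for entropy in the plane \cite{H} and the theorem of \cite{EKM} just quoted. Its second part uses in addition an inverse theorem on the line and one for product measures, Furstenberg's dimension conservation and galleries, Farkas's results on projections, and the relation between Assouad dimension and the weak separation condition. The hardest step concerns the smaller eigenvalue.

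\paragraph{What is new.}
We prove all of Theorem \ref{main}, including the relation $g^k\phi_I=\phi_J$, without any of these tools. Part (2) is also stronger than in \cite{A}: the ratios may differ, and $\gamma/|\gamma|$ is shown to be a root of unity. We quote only two textbook facts:
\begin{itemize}
\item under strong separation, $0<\cH^s(F)<\infty$ for $s=\dim_HF$ \cite[\S5.3]{Hu};
\item the martingale convergence theorem, in the form of the density theorem for cylinders.
\end{itemize}

The proof rests on a finiteness statement, Proposition \ref{finite}, which gives part (1) at once. It has two more consequences, and these replace the machinery in part (2). First, $g^{-1}$ becomes a self-embedding after composition with a homothety, so \emph{the smaller eigenvalue needs no separate argument}. Second, the fixed point of a strongly contracting self-embedding has an eventually periodic address. Near such a point $F$ is invariant under a homothety and its inverse, and a Jordan block or a bad leading eigenvalue would then put a segment in $F$.

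\paragraph{Borrowed ideas.}
The renormalization $g\mapsto\phi_J^{-1}g\phi_I$ is standard; see \cite{EKM,FHR,A,AHW}. The idea of magnifying a small perturbation until it becomes visible comes from the instability theorem of Elekes, Keleti and M\'ath\'e \cite[Theorem 3.2]{EKM}, of which Proposition \ref{finite} is a close relative. For similarities, Proposition \ref{finite} and Lemmas \ref{normal} and \ref{reverse} are essentially in \cite[\S4]{EKM}. The normalized powers of $A$ in Lemma \ref{top}, and the density of their scales modulo one, are also used in \cite[\S6]{A}.

\section{Finiteness}\label{sec:finite}

Let $\cE$ be the semigroup of invertible affine maps $f$ with $f(F)\subseteq F$. We write $\|f\|$ and $\det f$ for the operator norm and the determinant of the linear part of $f$. The linear part of $\phi_I$ is $r_IO_I$, and $F_I=\phi_I(F)$ is called a \emph{cylinder}; the empty word is allowed. For $x\in F$, let $x|n$ be the word of length $n$ with $x\in F_{x|n}$.

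Rescale so that $\diam F=1$. Put $r_*=\min_i r_i$ and $\delta=\min_{i\ne j}\dist(F_i,F_j)\in(0,1]$. We use two simple facts.
\begin{itemize}
\item[(C)] If $x\in F$ and $0<t\le1$, then $x$ lies in a cylinder $F_I$ with $r_*t<r_I\le t$.
\item[(S)] If $x\in F_I$, $y\in F$ and $|x-y|\le\delta r_I$, then $y\in F_I$.
\end{itemize}
For (C), take the first $I=x|n$ with $r_I\le t$. For (S), if $y\notin F_I$ and $U$ is the longest prefix of $I$ with $y\in F_U$, then $|x-y|\ge\delta r_U>\delta r_I$. By (S), cylinders are open and closed in $F$, so $F$ contains no segment.

Given $g\in\cE$, let
\[
E_I=F\cap\phi_I^{-1}(g(F))
\]
be the part of $g(F)$ inside $F_I$, magnified to unit size. Call $x\in g(F)$ a \emph{full point} if $E_{x|n}\to F$ in the Hausdorff metric as $n\to\infty$.

\begin{lemma}\label{full}
For every $g\in\cE$, the full points are dense in $g(F)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the normalized restriction of $\cH^s$ to $F$. By martingale convergence,
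\[
\mu(E_{x|n})=\frac{\mu(g(F)\cap F_{x|n})}{\mu(F_{x|n})}\longrightarrow1
\qquad\text{for $\mu$-almost every }x\in g(F).
\]
Every such $x$ is full, because any given cylinder has positive measure and therefore meets $E_{x|n}$ for all large $n$. Since $g$ is bi-Lipschitz, each set $g(F_J)$ has positive measure, and so contains such an $x$.
\end{proof}

\begin{proposition}\label{finite}
For every $c>0$, the set $\cE_c=\{f\in\cE:|\det f|\ge c\}$ is finite.
\end{proposition}

\begin{proof}
The set $\cE_c$ is closed in the space of all affine maps. It is bounded because $F$ contains three non-collinear points. So if it is infinite, it contains maps $g_n\to g$ with $g_n\ne g$. Write
\[
g_ng^{-1}(y)=y+\varepsilon_nv_n(y),\qquad v_n\text{ affine},\quad \max_F|v_n|=1,\quad 0<\varepsilon_n\to0 .
\]
As $\max_F|\cdot|$ is a norm on affine maps, we may assume that $v_n\to v\neq0$. The zeros of $v$ lie in a line and $g(F)$ does not, so Lemma \ref{full} gives a full point $x\in g(F)$ with $v(x)\ne0$.

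We magnify around $x$ at scale $\varepsilon_n$. For large $n$, (C) gives a cylinder $F_{I_n}\ni x$ with
\[
\delta r_*\le\varepsilon_n/r_{I_n}\le\delta .
\]
The map $g_ng^{-1}$ sends $g(F)$ into $F$ and moves its points by at most $\varepsilon_n\le\delta r_{I_n}$. By (S), it sends $g(F)\cap F_{I_n}$ into $F_{I_n}$. In other words, the map
\[
\tau_n(y):=\phi_{I_n}^{-1}g_ng^{-1}\phi_{I_n}(y)
=y+\frac{\varepsilon_n}{r_{I_n}}\,O_{I_n}^{-1}\,v_n\bigl(\phi_{I_n}(y)\bigr)
\]
sends $E_{I_n}$ into $F$. Now $v_n(\phi_{I_n}(y))\to v(x)\ne0$ uniformly for $y\in F$. Hence a subsequence of $(\tau_n)$ converges uniformly on $F$ to the translation by some $w\ne0$. Since $E_{I_n}\to F$, we get $F+w\subseteq F$. This is impossible, as $F$ is bounded.
\end{proof}

\section{Proof of part (1)}\label{sec:one}

Define the \emph{distortion} of $f\in\cE$ by $\kappa(f)=\|f\|^2/|\det f|$. It does not change when $f$ is composed with a similarity on either side.

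\begin{lemma}\label{normal}
\textup{(a)} Every $f\in\cE$ with $\kappa(f)\le K$ can be written as $f=\phi_Jh$, with $h$ in the finite set $\cE_{\delta^2/K}$.

\textup{(b)} If $g\in\cE$ and $\sup_{n\ge1}\kappa(g^n)<\infty$, then $g^k\phi_I=\phi_J$ for some $k\geq1$ and some words $I,J$.
\end{lemma}

\begin{proof}
(a) Let $F_J$ be the smallest cylinder containing $f(F)$, and put $h=\phi_J^{-1}f\in\cE$. Then $h(F)$ meets two of the sets $F_i$, so $\|h\|\ge\delta$. Thus $|\det h|=\|h\|^2/\kappa(f)\ge\delta^2/K$.

(b) By (a), there are $n,k\geq 1$ such that $g^n=\phi_Ih$ and $g^{n+k}=\phi_Jh$ with the same $h$. Then $g^k\phi_I=\phi_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $f\in\cE$ with linear part $M$, let $Q(f)=M^TM/|\det M|$. Then
\[
Q(\phi_Jf)=Q(f)\qquad\text{and}\qquad Q(f\phi_I)=O_I^{-1}Q(f)O_I .
\]
All the maps $g\phi_I$ have the same distortion. By Lemma \ref{normal}(a), the matrices $O_I^{-1}Q(g)O_I$ therefore take only finitely many values.

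Suppose that $g$ is not a similarity. Then the symmetric matrix $Q(g)$ has two distinct eigenvalues, so it commutes with only four orthogonal matrices. Hence the set of all $O_I$ is finite. Being closed under multiplication, this set is a group, namely $G_\Phi$. This contradicts the hypothesis. So $g$ is a similarity, and Lemma \ref{normal}(b) completes the proof.
\end{proof}

\section{Proof of part (2)}

We draw two more consequences from Proposition \ref{finite}. Neither depends on $G_\Phi$.

\begin{lemma}\label{reverse}
If $g\in\cE$, then $g^{-1}\phi_I\in\cE$ for some word $I$.
\end{lemma}

\begin{proof}
Let $L=\max(1,\|g\|)$, and fix any word $I$. By (C), the cylinders $F_J$ with $r_*\delta r_I/L<r_J\le\delta r_I/L$ cover $F$. By (S), each of their images $g(F_J)$ is either contained in $F_I$ or disjoint from it. So $E_I$ is a union of sets $h(F)$ with
\[
h=\phi_I^{-1}g\phi_J\in\cE_c,\qquad c=(r_*\delta/L)^2\,|\det g| .
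\]
Since $c$ does not depend on $I$, there are only finitely many different compact sets $E_I$. By Lemma \ref{full}, a sequence of them converges to $F$, so one of them equals $F$. This says that $\phi_I(F)\subseteq g(F)$.
\end{proof}

\begin{lemma}\label{periodic}
If $g\in\cE$ and $\|g\|<\delta$, then there are a word $I$ and a non-empty word $W$ such that $\phi_I^{-1}g\phi_I$ belongs to $\cE$ and has the same fixed point as $\phi_W$.
\end{lemma}

\begin{proof}
The contraction $g$ has a unique fixed point $p$, and $p\in F$. By (S), $g(F_{p|n})\subseteq F_{p|n}$ for all $n$. So the maps $\phi_{p|n}^{-1}\,g\,\phi_{p|n}$ all lie in the finite set $\cE_{|\det g|}$. Two of them coincide, say those given by $p|n=I$ and $p|m=IW$ with $m>n$. Their unique fixed points then coincide as well. That is, $q=\phi_I^{-1}(p)$ equals $\phi_{IW}^{-1}(p)=\phi_W^{-1}(q)$.
\end{proof}

From now on $G_\Phi$ has finite order $N$. Thus $\phi_I^N$ has linear part $r_I^N\,\Id$ for every word $I$.

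We need one elementary fact about real sequences.
\begin{itemize}
\item[(D)] If $\alpha\notin\mathbb Q$ or $\beta\ne0$, then every tail of the sequence $n\alpha+\beta\log n$ is dense modulo $1$.
\end{itemize}
Indeed, given $\varepsilon>0$, choose an integer $m\ge1$ such that $m\alpha\equiv\eta\pmod 1$ with $|\eta|<\varepsilon$. Along $n=mj$ the sequence is congruent to $j\eta+\beta\log(mj)$. This tends to $+\infty$ or $-\infty$, since $(\eta,\beta)\ne(0,0)$, and its steps are eventually shorter than $\varepsilon$.

\begin{lemma}\label{top}
Let $g\in\cE$ have linear part $A$ with eigenvalues $a\ge b>0$. Then $A$ is diagonalizable, and $a^k\in\Lambda$ for some $k\geq1$.
\end{lemma}

\begin{proof}
The statement is unaffected if $A$ is multiplied by an element of $\Lambda$ or replaced by a conjugate. Composing $g$ with a power of $\phi_1^N$, we may therefore assume that $\|g\|<\delta$; in particular $a<1$. By Lemma \ref{periodic}, we may further assume that $g$ has the same fixed point as some $\phi_W$. Take this point of $F$ as the origin. Then $g(y)=Ay$ and $\phi_W^N(y)=ry$, where $r\in\Lambda$ and $r<1$. Applying (S) to the cylinder $r^kF\ni0$, we see that for all $k\ge0$,
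\begin{equation}\label{zoom}
y\in F\ \text{ and }\ |r^{-k}y|\le\delta\quad\Longrightarrow\quad r^{-k}y\in F.
\end{equation}

Put $\rho_n=a^n$ if $A$ is diagonalizable, and $\rho_n=na^n$ if it is not. By the Jordan form, $A^n/\rho_n$ converges to a non-zero matrix. As $F$ spans $\R^2$, there is $x\in F$ with $A^nx/\rho_n\to w\ne0$.

Suppose that the conclusion fails. Then either $\rho_n=na^n$ or $\log a/\log r\notin\mathbb Q$, so (D) applies to the sequence $\log\rho_n/\log r$. Hence for any $0<t<\delta/|w|$ there are integers $n_j\to\infty$ and $k_j$ with $r^{-k_j}\rho_{n_j}\to t$. Here $k_j\to+\infty$, because $\rho_n\to0$. Now
\[
A^{n_j}x\in F\qquad\text{and}\qquad r^{-k_j}A^{n_j}x\longrightarrow tw .
\]
By \eqref{zoom}, and since $F$ is closed, $tw\in F$. Thus $F$ contains a segment, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose first that the eigenvalues of $A$ are not real. Then $A$ is diagonalizable over $\mathbb C$ and is conjugate to a multiple of a rotation, so $\kappa(g^n)$ is bounded. Lemma \ref{normal}(b) gives $A^k=(r_J/r_I)\,O_JO_I^{-1}$. Hence $A^{kN}=(r_J/r_I)^N\,\Id$, as required.

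Suppose now that the eigenvalues are real. An invertible matrix is diagonalizable over $\mathbb C$ if its square is, so we may replace $g$ by $g^2$ and assume that the eigenvalues are $a\ge b>0$. By Lemma \ref{top}, $A$ is diagonalizable and a power of $a$ lies in $\Lambda$. By Lemma \ref{reverse}, $g^{-1}\phi_I^N\in\cE$ for some $I$. This map has linear part $r_I^NA^{-1}$, whose \emph{larger} eigenvalue is $r_I^N/b$. Applying Lemma \ref{top} to it shows that a power of $b$ lies in $\Lambda$ too.
\end{proof}

\section{Two remarks}

\paragraph{Countability.} Proposition \ref{finite} shows that $\cE$ is countable. Under strong separation this improves the conclusion $\dim_H\cE=0$ of \cite[Theorem 1.3]{A}, in the way suggested after that theorem. We make no claim about the results of \cite{A} on overlapping systems, or on embeddings of one self-similar set into another.

\paragraph{Non-real eigenvalues.} It is suggested in \cite[\S1.1]{A} that, in part (2), a self-embedding with non-real eigenvalues should be a similarity. We have shown that a power of it has scalar linear part. The map itself need not be a similarity. Let $C$ be the middle-thirds Cantor set and $F=C\times 2C$, which is generated with strong separation by four homotheties of ratio $1/3$. The map $g(x,y)=(1-y/2,\,2x)$ satisfies $g(F)=F$ and has eigenvalues $\pm i$, but it is not a similarity.

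\end{document}
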